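# An elementary proof of the Berger-type theorem for connections with skew-symmetric torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reggiani's Berger-type theorem for metric connections with skew-symmetric torsion was deduced from the holonomy theorems of Berger and Simons and the skew-torsion holonomy theorem of Nagy and Olmos–Reggiani. We give a short proof that uses none of these. It rests on one lemma of linear algebra, applied once to the torsion and once to the curvature. The skew-torsion holonomy theorem is reproved along the way.

## 1. Introduction

Let $M$ be a connected Riemannian manifold with Levi-Civita connection $\nabla$. Let $\tilde\nabla=\nabla-D$ be a metric connection with skew-symmetric torsion. This means that $\langle D_xy,z\rangle$ is a 3-form, and the torsion is then $-2D$.

Fix $p\in M$. Let $\mathfrak h_p\subset\mathfrak{so}(T_pM)$ be the Lie algebra generated by the operators $\tau_c^{-1}D_v\tau_c$. Here $\tau_c$ is $\nabla$-parallel transport along a piecewise smooth curve $c$ starting at $p$, and $v$ is a tangent vector at its endpoint. Let $H_p\subset SO(T_pM)$ be the corresponding connected subgroup.

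**Theorem** (Reggiani [R]). *Suppose that $M$ is complete, simply connected and irreducible, and that $\{e\}\ne H_p\ne SO(T_pM)$. Then $M$ is isometric to a compact simple Lie group $G$ with a bi-invariant metric, or to its symmetric dual $G^{\mathbb C}/G$. If moreover the torsion is invariant, then $\tilde\nabla$ is a canonical connection.*

"Invariant" refers to the transitive action of $G$, respectively $G^{\mathbb C}$. We shall only use that the torsion has constant length. "Canonical" means the canonical connection of a naturally reductive presentation of $M$.

### Previous proofs

The proof in [R] has three main inputs.

1. The skew-torsion holonomy theorem (Proposition 4 below) identifies $H_p$ with an adjoint group.
2. Berger's holonomy theorem [B, S, O] shows that $M$ is symmetric.
3. Simons' theory of holonomy systems [S] identifies the curvature tensor.

I know of two proofs of the first input, both following work of Agricola and Friedrich [AF]. Nagy's proof [N] uses the classification of irreducible orthogonal representations that admit algebraic curvature tensors, including Berger's list.

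The proof of Olmos and Reggiani [OR] avoids classification. It treats groups that are not transitive on the sphere by submanifold geometry and normal holonomy. It treats transitive groups by an induction with several cases, using Simons' results and a splitting theorem for compact homogeneous spaces.

I know of no later simplification of these proofs or of [R].

### What is new

The statements of the Theorem and of Propositions 4 and 5 are known. The contribution is a proof that replaces all three inputs by direct computation.

The new tool is Lemma 2. It says that, for the algebras $\mathfrak h$ in question, a symmetric operator $S$ with $SA+AS\in\mathfrak h$ for all $A\in\mathfrak h$ must be scalar. Both the square of the torsion and the Ricci operator have this property, because of the identity

$$[E,[E,A]]=\{E^2,A\}-2EAE,\qquad\text{where }\{X,Y\}=XY+YX. \tag{1}$$

The proof uses no classification, submanifold geometry or induction, and transitivity on the sphere plays no role. Beyond the basics of holonomy and of compact Lie algebras, it uses five textbook facts, each stated where it is needed:

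- the Burnside–Wedderburn theorem;
- the formula for Casimir eigenvalues;
- Schur's theorem on Einstein metrics;
- Cartan's isometry theorem;
- the description of invariant connections on a homogeneous space.

## 2. The key lemma

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. For a 3-form $T$, define $T_x\in\mathfrak{so}(V)$ by $\langle T_xy,z\rangle=T(x,y,z)$, and write $T_i=T_{e_i}$. Note that $T_xy=-T_yx$. We give $\operatorname{End}V$ the inner product $\operatorname{tr}(X^tY)$.

**Standing assumption for §§2–4.** The Lie subalgebra $\mathfrak h\subsetneq\mathfrak{so}(V)$ acts irreducibly on $V$, and the space

$$P=\{T\in\Lambda^3V^*:\ T_x\in\mathfrak h\text{ for all }x\in V\}$$

is nonzero. In particular $n\ge3$.

The first lemma is known; compare [AF] and [OR, Lemma 2.2].

**Lemma 1.**

(a) *Every endomorphism commuting with $\mathfrak h$ is scalar.*

(b) *$\mathfrak h$ is its own normalizer in $\mathfrak{so}(V)$.*

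(c) *$\mathfrak h$ and $1$ generate $\operatorname{End}V$ as an associative algebra.*

*Proof.* (a) The symmetric and skew parts of such an endomorphism also commute with $\mathfrak h$. The symmetric part is scalar because its eigenspaces are invariant.

Let $J$ be the skew part and take $0\ne T\in P$. The operator $JT_x$ is symmetric, being a product of commuting skew operators. Thus $\langle JT_xy,z\rangle$ is skew in $x,y$ and symmetric in $y,z$. Every such trilinear form vanishes. So the invariant subspace $\ker J$ is nonzero, and $J=0$.

(b) It suffices to consider $B\perp\mathfrak h$ in the normalizer. Then $[B,\mathfrak h]\subset\mathfrak h\cap\mathfrak h^\perp=0$, so $B=0$ by (a).

(c) By the Burnside–Wedderburn theorem [L, Ch. XVII, §3], a unital subalgebra of $\operatorname{End}V$ that acts irreducibly and has commutant $\mathbb R$ is all of $\operatorname{End}V$. ∎

**Lemma 2.** *If $S$ is symmetric and $\{S,A\}\in\mathfrak h$ for all $A\in\mathfrak h$, then $S$ is scalar.*

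*Proof.* Let $\mathcal S$ be the space of all such $S$, and let $\mathcal A$ be the associative algebra it generates. Both contain $1$.

*Step 1: $\mathcal A\neq\operatorname{End}V$.* For $A,B\in\mathfrak h$ and $S,S'\in\mathcal S$ we have

$$
\begin{aligned}
\{[B,S],A\}&=[B,\{S,A\}]-\{S,[B,A]\},\\
[[S,S'],A]&=\{S,\{S',A\}\}-\{S',\{S,A\}\},\\
2\{S^2,A\}&=\{S,\{S,A\}\}+[S,[S,A]].
\end{aligned}
$$

The first identity gives $[\mathfrak h,\mathcal S]\subset\mathcal S$. The second, with Lemma 1(b), gives $[\mathcal S,\mathcal S]\subset\mathfrak h$. The third then gives $S^2\in\mathcal S$, so $\{\mathcal S,\mathcal S\}\subset\mathcal S$ by polarization.

Put $L=\mathfrak h\oplus\mathcal S$. Since $2XS=[X,S]+\{X,S\}$, these inclusions show that $L\mathcal S\subset L$. Hence $\mathcal A\subset L$. Finally, $L\ne\operatorname{End}V$ because $\mathfrak h\ne\mathfrak{so}(V)$.

*Step 2: the elements of $\mathcal S$ commute.* We have $AS\in L$ and $[L,\mathcal S]\subset\mathcal S+[\mathcal S,\mathcal S]\subset\mathcal A$. Therefore

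$$A[S,S']=[AS,S']-[A,S']S\in\mathcal A. \tag{2}$$

Let $(S_a)$ be an orthonormal basis of $\mathcal S$ and put

$$C=\sum_{a,b}[S_a,S_b]^2 .$$

This operator does not depend on the orthonormal basis. For $B\in\mathfrak h$, conjugation by $e^{tB}$ is an isometry of $\mathcal S$, so it fixes $C$. Hence $C$ is scalar by Lemma 1(a).

By (2), $\mathfrak h\,C\subset\mathcal A$. If $C\ne0$, then $\mathfrak h\subset\mathcal A$, which contradicts Lemma 1(c) and Step 1. So $C=0$. Squares of skew operators are negative semidefinite, so every $[S_a,S_b]$ vanishes.

*Step 3.* For $S\in\mathcal S$ and $A\in\mathfrak h$, the symmetric operator $[S,A]$ lies in $\mathcal S$, so it commutes with $S$. Thus

$$\operatorname{tr}\big([S,A]^2\big)=-\operatorname{tr}\big(A\,[S,[S,A]]\big)=0 .$$

So $S$ commutes with $\mathfrak h$, and is scalar. ∎

The device in (2) is of the kind used by Herstein for Lie ideals of associative rings [He, Ch. 1].

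## 3. Three-forms with values in $\mathfrak h$

**Lemma 3.** *For every $T\in P$ there is a constant $\kappa$ such that*

$$\sum_iT_i^2=-\kappa\cdot1\qquad\text{and}\qquad\operatorname{tr}(T_xT_y)=-\kappa\langle x,y\rangle .$$

*In particular, if $T_x=0$ for one nonzero $x$, then $T=0$.*

*Proof.* For any $A\in\operatorname{End}V$, the rule $T_uv=-T_vu$ gives

$$
\begin{aligned}
\sum_i\langle T_iAT_ix,y\rangle&=-\sum_i\langle AT_xe_i,T_ye_i\rangle=\operatorname{tr}(AT_xT_y),\\
\sum_i\langle T_{Ae_i}T_ix,y\rangle&=-\sum_i\langle T_xe_i,T_yAe_i\rangle=\operatorname{tr}(AT_xT_y).
\end{aligned}
\tag{3}
$$

So $\sum_iT_iAT_i=\sum_iT_{Ae_i}T_i$. For $A\in\mathfrak h$ the left side is skew, and taking skew parts gives $2\sum_iT_iAT_i=\sum_i[T_{Ae_i},T_i]$. By (1),

$$\Big\{\sum_iT_i^2,\,A\Big\}=\sum_i[T_i,[T_i,A]]+\sum_i[T_{Ae_i},T_i]\in\mathfrak h .$$

Lemma 2 shows that $\sum_iT_i^2$ is scalar. The trace formula is (3) with $A=1$. If $T_x=0$ with $x\neq0$, then $\kappa=0$, so every $T_y$ has norm zero. ∎

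**Proposition 4** (skew-torsion holonomy theorem [N, OR]). *Let $0\ne T\in P$. Then $(x,y)\mapsto T_xy$ makes $V$ a compact simple Lie algebra $\mathfrak g$ of rank at least $2$. Moreover $\mathfrak h=\operatorname{ad}\mathfrak g=\{T_x:x\in V\}$, the form $T$ is $\mathfrak h$-invariant, and $P=\mathbb RT$.*

*Proof.* Scale $T$ so that $\kappa=1$. The usual action of $A\in\mathfrak h$ on 3-forms is

$$(A\cdot T)_x=[A,T_x]-T_{Ax},$$

and it preserves $P$.

*The Jacobi identity.* The form $T_x\cdot T$ lies in $P$, and

$$(T_x\cdot T)_x=[T_x,T_x]-T_{T_xx}=0 .$$

Lemma 3 gives $T_x\cdot T=0$, that is, $[T_x,T_y]=T_{T_xy}$. This is the Jacobi identity. (Nagy makes the same deduction in [N, §3], where he obtains Lemma 3 by assuming that the space of $\mathfrak h$-valued curvature tensors is one-dimensional.)

The Killing form of $\mathfrak g$ is $-\langle\,,\rangle$, so $\mathfrak g$ is compact semisimple. Its rank is at least $2$. Otherwise $n=3$ and $\operatorname{ad}\mathfrak g=\mathfrak{so}(V)$, although $\operatorname{ad}\mathfrak g\subset\mathfrak h$.

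*The equality $\mathfrak h=\operatorname{ad}\mathfrak g$.* Let $\mathfrak q$ be the orthogonal complement of $\operatorname{ad}\mathfrak g$ in $\mathfrak h$. It is a $\mathfrak g$-module. For $A\in\mathfrak q$ we have

$$2\operatorname{tr}(AT_xT_y)=\operatorname{tr}(A[T_x,T_y])=0 .$$

So $\sum_iT_iAT_i=0$ by (3), and (1) gives $-\sum_i[T_i,[T_i,A]]=2A$. Thus the Casimir element $-\sum_ie_i^2$ of $\mathfrak g$ acts as $1$ on $V$ and as $2$ on $\mathfrak q$. (This computation is classical; compare [K].)

Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak g$ and a system of positive roots, with half-sum $\rho$. Say that a vector has weight $\mu\in\mathfrak t^*$ if each $x\in\mathfrak t$ acts on it by $\sqrt{-1}\,\mu(x)$. Put $c(\mu)=\langle\mu,\mu+2\rho\rangle$. On an irreducible complex module of highest weight $\nu$, the Casimir element acts as $c(\nu)$, and every weight $\mu$ satisfies $c(\mu)\le c(\nu)$ [Hu, §§13.4, 21.3, 22.3].

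Suppose $\mathfrak q\ne0$, and let $A\in\mathfrak q\otimes\mathbb C$ be a highest weight vector, of weight $\nu$. Then $c(\nu)=2$. Hence $\nu\ne0$, and $\nu$ is not a weight of $V\otimes\mathbb C$. For $x\in\mathfrak t$ the vector $Ax$ has weight $\nu$, so it is zero. Therefore

$$(A\cdot T)_x=[A,T_x]=-\sqrt{-1}\,\nu(x)A\qquad(x\in\mathfrak t).$$

This shows that $A\cdot T\ne0$. But $\dim\mathfrak t\ge2$, so $\nu(x)=0$ for some nonzero $x\in\mathfrak t$. Lemma 3, applied to the real and imaginary parts of $A\cdot T$, then gives $A\cdot T=0$. This contradiction proves that $\mathfrak q=0$.

*The remaining assertions.* Since $\mathfrak h=\operatorname{ad}\mathfrak g$ acts irreducibly, $\mathfrak g$ is simple. Since $T_x\cdot T=0$ for all $x$, the form $T$ is $\mathfrak h$-invariant. The same argument shows that every $T'\in P$ is $\mathfrak h$-invariant. Write $T'_x=T_{Fx}$ with $F\in\operatorname{End}V$. Invariance of $T$ and $T'$ makes $F$ commute with $\mathfrak h$, so $F$ is scalar. ∎

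## 4. Curvature tensors with values in $\mathfrak h$

Keep $T$ normalized by $\kappa=1$. Our sign conventions are $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\operatorname{Ric}x=\sum_iR_{x,e_i}e_i$.

**Proposition 5.** *Let $R$ be an algebraic curvature tensor on $V$ with $R_{x,y}\in\mathfrak h$ for all $x,y$. Then there is $\lambda\in\mathbb R$ such that*

$$\operatorname{Ric}=\lambda\cdot1\qquad\text{and}\qquad R_{y,z}=-\lambda\,T_{T_yz}.$$

*Proof.* By pair symmetry, $R$ is a symmetric element of $\mathfrak h\otimes\mathfrak h$. Diagonalizing it gives $E_a\in\mathfrak h$ and $r_a\in\mathbb R$ with

$$R_{x,y}=\sum_ar_a\langle E_ax,y\rangle E_a,\qquad\text{so that}\qquad\operatorname{Ric}=\sum_ar_aE_a^2 .$$

For $A\in\mathfrak h$ put $\hat R(A)=\sum_iR_{e_i,Ae_i}\in\mathfrak h$. The first Bianchi identity gives

$$\hat R(A)z=-\sum_iR_{Ae_i,z}e_i-\sum_iR_{z,e_i}Ae_i=-2\sum_ar_aE_aAE_az .$$

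Identity (1) now yields the familiar formula for the Weitzenböck curvature term on 2-forms:

$$\sum_ar_a[E_a,[E_a,A]]=\{\operatorname{Ric},A\}+\hat R(A). \tag{4}$$

Hence $\{\operatorname{Ric},A\}\in\mathfrak h$, and Lemma 2 gives $\operatorname{Ric}=\lambda\cdot1$.

Take $A=T_x$ in (4). Invariance of $T$ means that $[E_a,T_x]=T_{E_ax}$, so the left side is $T_{\operatorname{Ric}x}=\lambda T_x$. Thus $\hat R(T_x)=-\lambda T_x$.

By Proposition 4 we may write $R_{y,z}=T_w$. Lemma 3 and pair symmetry give, for all $x$,

$$\langle w,x\rangle=\sum_i\langle R_{y,z}e_i,T_xe_i\rangle=\langle\hat R(T_x)y,z\rangle=-\lambda\langle T_yz,x\rangle .$$

So $w=-\lambda T_yz$. ∎

## 5. Proof of the Theorem

Let $V=T_pM$, and let $\mathfrak h$ be the normalizer of $\mathfrak h_p$ in $\mathfrak{so}(V)$.

**The standing assumption holds.** The Riemannian holonomy group normalizes $\mathfrak h_p$, as one sees by preceding the curves $c$ with loops at $p$. This group is connected, because $M$ is simply connected, and it acts irreducibly. So $\mathfrak h$ contains the holonomy algebra and acts irreducibly.

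The value of $D$ at any point, transported to $p$, belongs to $P$. Since $\mathfrak h_p\ne0$, we have $P\ne0$, and so $n\ge3$.

Suppose that $\mathfrak h=\mathfrak{so}(V)$. Then $\mathfrak h_p$ is a nonzero proper ideal of $\mathfrak{so}(n)$. This forces $n=4$, with $\mathfrak h_p$ acting by left or by right multiplication by imaginary quaternions. Every nonzero element of $\mathfrak h_p$ is then invertible. This is impossible, since some $D_v$ is nonzero and $D_vv=0$. Hence $\mathfrak h\ne\mathfrak{so}(V)$.

**The metric.** By Proposition 4, the normalized generator $T$ of $P$ is fixed by the holonomy group. It therefore extends to a $\nabla$-parallel 3-form on $M$, which we also call $T$.

The Riemannian curvature at any point, transported to $p$, takes values in the holonomy algebra, and hence in $\mathfrak h$. Propositions 4 and 5 give smooth functions $f$ and $\lambda$ on $M$ with

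$$D=fT,\qquad\operatorname{Ric}=\lambda\cdot1,\qquad R_{x,y}=-\lambda\,T_{T_xy}. \tag{5}$$

The contracted second Bianchi identity reads $(n-2)\,d\lambda=0$, so $\lambda$ is constant (Schur's theorem). Hence $\nabla R=0$. Also $\lambda\ne0$, since an irreducible simply connected manifold of dimension $n\geq 3$ is not flat.

Give $V$ the rescaled bracket $[x,y]=2\sqrt{|\lambda|}\,T_xy$. Let $G$ be the corresponding simply connected compact simple group, with the bi-invariant metric defined by $\langle\,,\rangle$. At $p$, formula (5) becomes

$$R_{x,y}z=-\tfrac14\operatorname{sign}(\lambda)\,[[x,y],z].$$

This is the curvature tensor of $G$ if $\lambda>0$, and of its dual $G^{\mathbb C}/G$ if $\lambda<0$.

Cartan's theorem [KN, Ch. VI, §7] states that a curvature-preserving linear isometry between tangent spaces of two complete, simply connected Riemannian manifolds with parallel curvature is the differential of an isometry. So $M$ is isometric to $G$ or to $G^{\mathbb C}/G$.

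**The connection.** Suppose that the torsion is invariant, so that $|D|$ is constant. Since $|T|$ is a nonzero constant and $M$ is connected, $f$ is constant.

Write the symmetric space $M$ as $K/G$, with $K=G\times G$ or $K=G^{\mathbb C}$. Let $\mathfrak k=\mathfrak h\oplus V$ be its symmetric decomposition, with the isotropy algebra identified with $\mathfrak h=\operatorname{ad}\mathfrak g$. The tensor $D=fT$ is parallel and is fixed at $p$ by the isotropy group. It is therefore preserved by the transvections and by the isotropy group, hence by $K$. So $\tilde\nabla$ is $K$-invariant.

We recall the description of invariant connections [KN, Ch. X, §§1–2]. For $X\in\mathfrak k$, let $X^*$ be the induced vector field and $\mathcal L_{X^*}$ its Lie derivative. A $K$-invariant connection $\nabla'$ is determined by the map

$$\Lambda:\mathfrak k\to\operatorname{End}V,\qquad\Lambda(X)=(\nabla'_{X^*}-\mathcal L_{X^*})_p .$$

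It is the canonical connection of an isotropy-invariant complement $\mathfrak m$ to $\mathfrak h$ exactly when $\Lambda(\mathfrak m)=0$. In that case its geodesics through $p$ are the curves $\exp(tX)\,p$ with $X\in\mathfrak m$.

The Levi-Civita connection of a symmetric space has $\Lambda(A+x)=A$ for $A\in\mathfrak h$ and $x\in V$. So $\tilde\nabla$ has $\Lambda(A+x)=A-fT_x$. This vanishes on

$$\mathfrak m=\{fT_x+x:\ x\in V\},$$

which is an isotropy-invariant complement to $\mathfrak h$. Thus $\tilde\nabla$ is the canonical connection of $\mathfrak k=\mathfrak h\oplus\mathfrak m$. Its geodesics are the Riemannian ones, because $D_xx=0$, so this decomposition is naturally reductive. ∎
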